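# A short proof of the triangularization theorem for subgraded Lie algebras of compact operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kennedy, Shulman and Turovskii proved that a finitely subgraded Lie algebra of compact operators is triangularizable if its homogeneous elements are Engel. For a cyclic group it suffices to assume this of the zero component. We give a short proof based on the trace pairing. It uses no structure theory of Lie algebras and no theory of radicals. We also include a short proof of the Shulman–Turovskii theorem on Volterra Lie algebras, so that the whole argument rests on classical facts.

## 1. Introduction

Let $X$ be a complex Banach space and $\Gamma$ a finite abelian group. A Lie algebra $L\subset B(X)$ is *$\Gamma$-subgraded* if it is a sum of subspaces
$$L=\sum_{\gamma\in\Gamma}L_\gamma,\qquad [L_\alpha,L_\beta]\subset L_{\alpha+\beta}.$$
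The sum need not be direct, and the subspaces need not be closed.

An element $a$ of a normed Lie algebra is *Engel* if $\operatorname{ad}a:b\mapsto[a,b]$ is quasinilpotent on that algebra. The algebra is *Engel* if all its elements are. It is *$E$-solvable* if its quotient by any proper closed ideal has a nonzero closed Engel ideal. A *Volterra* operator is a compact quasinilpotent operator. A set of operators is *triangularizable* if it leaves invariant every member of some maximal chain of closed subspaces.

The main theorem of Kennedy, Shulman and Turovskii is the following.

**Theorem A** [KST, Theorem 7.3]. *Let $L$ be a $\Gamma$-subgraded Lie algebra of compact operators. Suppose that either*

*(i) every $L_\gamma$ consists of Engel elements of $L$, or*

*(ii) $\Gamma=\mathbb Z_n$ and $L_0$ consists of Engel elements of $L$.*

*Then $L$ is triangularizable and $E$-solvable.*

Our method also gives the companion result on which their applications to Jordan algebras rest.

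**Theorem B** [KST, Theorem 9.4]. *Let $L=L_0+L_1$ be a $\mathbb Z_2$-subgraded Lie algebra of compact operators. If $L_1$ consists of Engel elements of $L$ and contains a non-scalar operator, then $L$ has a nontrivial closed invariant subspace.*

### Previous work

The starting point is the ungraded theorem of Shulman and Turovskii [ST1], which we use in the following form.

**Theorem V.** *The associative algebra generated by a Lie algebra of Volterra operators consists of Volterra operators.*

Its proof uses an infinite-dimensional Berger–Wang formula and builds on Turovskii's theorem on Volterra semigroups [T]. See [M] for an ergodic proof of the formula and [KiST] for a survey.

The only previous proof of Theorem A that I know is the original one. It has three stages:

- finite-dimensional spaces, using the Killing form, Cartan's criterion and a version of Kreknin's theorem [KST, Lemmas 6.1, 6.2, 6.4];
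- algebras of finite rank operators [KST, Lemma 7.1];
- algebras of compact operators [KST, Lemmas 5.2, 7.2 and Theorem 5.3].

Beyond Theorem V, it relies on the structure theory of [ST2]. In particular, it uses the equivalence of $E$-solvability and triangularizability. It also uses the *ideal theorem*, which says that a Lie algebra of compact operators with a non-scalar $E$-solvable ideal has an invariant subspace.

### What is new

The theorems are known. The contribution is the proof, which is simpler in three ways.

1. **There is no separate finite-dimensional or finite rank stage.** We show that an irreducible subgraded algebra, after a harmless normalization, contains nonzero homogeneous finite rank operators, and that the trace pairing detects them (Proposition 5). Three short steps then give a contradiction. No auxiliary algebra has to be proved solvable.
2. **No result of [ST2] is assumed.** The ideal theorem is replaced by a short determinant argument (Lemma 3). We deduce $E$-solvability at the end.
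3. **Theorem V is proved directly** (Section 6), without quoting the Berger–Wang formula or the Volterra semigroup theorem. A reader who accepts Theorem V, as [KST] does, needs only Sections 2–4 for Theorem A.

From [KST] I keep the graded ampliation and the focus on homogeneous finite rank operators. Other borrowed ideas are credited where they occur.

## 2. Classical facts

Write $\sigma(a)$ for the spectrum and $r(a)$ for the spectral radius. Call a set of operators on $X$ *irreducible* if $\dim X>1$ and the set has no nontrivial closed invariant subspace. A *subquotient* is a quotient of two nested closed invariant subspaces. For (F1) and (F2) see [RR, Chapter 7]. For (F3) and (F4) see [A, Chapter 3].

**(F1)** (Triangularization lemma.) A set of operators that is not triangularizable acts irreducibly on some subquotient.

**(F2)** (Lomonosov.) An associative algebra of Volterra operators is not irreducible.

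(Ringrose.) In a triangularizable associative algebra of compact operators, the nonzero spectrum of an operator consists of the nonzero scalars by which it acts on the one-dimensional gaps of the chain. Hence the Volterra elements of such an algebra form an ideal containing all commutators.

**(F3)** (Rosenblum.) For $a\in B(Y)$ and $b\in B(Z)$, the map $c\mapsto ac-cb$ on $B(Z,Y)$ is a difference of commuting operators, and so has spectrum in $\sigma(a)-\sigma(b)$.

If $T$ has countable spectrum, then its resolvent set is connected, so the operator induced by $T$ on a subquotient has spectrum in $\sigma(T)$.

**(F4)** (Newburgh.) The spectral radius is continuous at every operator with countable spectrum. In particular, a norm limit of Volterra operators is Volterra.

For a Lie algebra $L\subset B(X)$, let $G(L)$ be the group of all products $g=e^{a_1}\cdots e^{a_k}$ with $a_i\in L$. Given such a product, put $g(z)=e^{za_1}\cdots e^{za_k}$ for $z\in\mathbb C$.

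We use the following observation twice:
$$\text{if } S\ni 1 \text{ is an irreducible semigroup, } x\in B(X) \text{ and } xSx=0,\text{ then } x=0. \tag{1}$$
Indeed, the closed span of $SxX$ is $S$-invariant, contains $xX$, and lies in $\ker x$.

Traces are taken only of finite rank operators.

## 3. Four lemmas

No grading appears in this section. An Engel element $a$ of $L$ satisfies
$$\|(\operatorname{ad}a)^k b\|^{1/k}\to0\quad\text{for every } b\in L. \tag{E}$$
This is all that we use of the Engel condition. It clearly passes to the operators induced on a subquotient.

**Lemma 1.** *Let $L$ be an irreducible Lie algebra of compact operators. If $a\in L$ satisfies (E), then $\sigma(a)$ is a single point.*

*Proof.* Otherwise $a$ has a Riesz projection $p\neq0,1$. Put $q=1-p$. By (F3), $\operatorname{ad}a$ is invertible on $qB(X)p$. Let $C$ be the norm of its inverse. For $b\in L$,
$$\|qbp\|\le C^k\,\|q\,((\operatorname{ad}a)^kb)\,p\|\longrightarrow0 .$$
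So $pX$ is invariant under $L$, a contradiction. ∎

The next lemma is due to Wojtyński [W].

**Lemma 2.** *A closed Lie algebra $M$ of compact operators that contains no nonzero finite rank operator is Engel.*

*Proof.* Let $a\in M$ and $D=\operatorname{ad}a|_M$, and suppose $r(D)>0$. By (F3), $\sigma(D)$ is countable, so it misses some circle $|z|=\varepsilon$ with $0<\varepsilon<r(D)$. Let $W\neq0$ be the Riesz subspace of $D$ for the part of $\sigma(D)$ outside this circle. Then $U=(D|_W)^{-1}$ has spectral radius less than $1/\varepsilon$.

Let $q$ be the Riesz projection of $a$ for $\sigma(a)\cap\{|z|<\varepsilon/2\}$. Then $1-q$ has finite rank, and by (F3) the spectral radius of $\operatorname{ad}a$ on $qB(X)q$ is at most $\varepsilon$. For $x\in W$ we get
$$qxq=(\operatorname{ad}a)^k\big(q\,(U^kx)\,q\big)\longrightarrow0 .$$
Thus every $x\in W$ equals $(1-q)x+qx(1-q)$ and has finite rank, a contradiction. ∎

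The third lemma is the only case of the ideal theorem of [ST2] that we need. We prove it by combining analyticity with the familiar device of an operator of minimal rank (cf. [RR]).

**Lemma 3.** *An irreducible Lie algebra $L\subset B(X)$ has no nonzero ideal consisting of nilpotent finite rank operators.*

*Proof.* Suppose $J$ is such an ideal. The group $G=G(L)$ is irreducible, because $a=\lim_{t\to0}(e^{ta}-1)/t$. The closure $\overline J$ is a Lie algebra of Volterra operators by (F4). It is invariant under conjugation by $G$, since $e^aye^{-a}=e^{\operatorname{ad}a}y$. So the associative algebra $A$ generated by $\overline J$ is invariant under conjugation by $G$, and it consists of Volterra operators by Theorem V.

Choose $x\in A$ of least positive rank. The space $Y=xX$ is finite-dimensional. For $g\in G$ put
$$d(g)=\det(xg|_Y).$$
The operator $xgxg^{-1}$ lies in $A$, so its restriction to $Y$ is nilpotent. Hence
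$$d(g)\,d(g^{-1})=0\qquad(g\in G).$$

Fix $g\in G$ and put $h(z)=g(z)\,g(1-z)^{-1}$. The entire functions $d(h(z))$ and $d(h(z)^{-1})$ have product zero, so one of them vanishes identically. Since $h(1)=g=h(0)^{-1}$, in either case $d(g)=0$.

It follows that $xgxg^{-1}\in A$ has smaller rank than $x$, and so is zero. Thus $xGx=0$, contrary to (1). ∎

The last lemma is the computation behind Cartan's criterion [H, §4.3]. Kennedy [K] used it for finite rank operators.

**Lemma 4.** *Let $M\subset B(X)$ be a Lie algebra. Let $R$ be the space of finite rank operators $x\in M$ such that $\operatorname{tr}(xa)=0$ for all $a\in M$. Then $[M,R]$ is an ideal of $M$ consisting of nilpotent finite rank operators.*

*Proof.* The identity $\operatorname{tr}([a,x]b)=\operatorname{tr}(x[b,a])$ shows that $R$ is an ideal. Hence so is $[M,R]$.

Let $y=\sum_i[a_i,x_i]$ with $a_i\in M$ and $x_i\in R$. It has finite rank. Let $p_\lambda$, for $\lambda\in\sigma(y)$, be the projections onto its generalized eigenspaces, and put $s=\sum_\lambda\bar\lambda p_\lambda$.

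The space $B(X)$ is the finite direct sum of the spaces $p_\lambda B(X)p_\mu$. On such a summand, $\operatorname{ad}y-(\lambda-\mu)$ is nilpotent and $\operatorname{ad}s$ is the scalar $\overline{\lambda-\mu}$. By Hermite interpolation, $\operatorname{ad}s$ is a polynomial in $\operatorname{ad}y$. Therefore $[s,M]\subset M$, and
$$\sum_{\lambda\ne0}|\lambda|^2\operatorname{rank}p_\lambda=\operatorname{tr}(ys)=\sum_i\operatorname{tr}(x_i[s,a_i])=0 .$$
So $y$ is nilpotent. ∎

## 4. Proof of Theorem A

### Normalization

Call a subgraded Lie algebra of compact operators *normalized* if its components are closed and, when $\dim X<\infty$, its elements have trace zero. In a normalized algebra, every element with one-point spectrum is Volterra.

Any subgraded Lie algebra $L$ of compact operators can be normalized without changing its closed invariant subspaces. If $\dim X=\infty$, replace each component by its closure. If $\dim X<\infty$, apply the Lie homomorphism $a\mapsto a-(\operatorname{tr}a/\dim X)1$.

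If $L$ is irreducible, then by Lemma 1 and (F4), **normalization turns a component whose elements satisfy (E) into a component of Volterra operators.**

### The trace pairing

Let $F_\gamma$ denote the space of finite rank operators in $L_\gamma$. Clearly $[F_\alpha,L_\beta]\subset F_{\alpha+\beta}$.

**Proposition 5.** *Let $L$ be an irreducible, normalized, $\Gamma$-subgraded Lie algebra of compact operators.*

*(a) $F_\gamma\neq0$ for some $\gamma$.*

*(b) If $x\in F_\gamma$ and $\operatorname{tr}(xa)=0$ for all $a\in L_{-\gamma}$, then $x=0$.*

*Proof.* Let $u_\gamma$ be translation by $\gamma$ on $\mathbb C^\Gamma$. Following [KST], form the Lie algebra
$$M=\bigoplus_\gamma L_\gamma\otimes u_\gamma\quad\text{on}\quad X\otimes\mathbb C^\Gamma=X^\Gamma .$$
Its elements are the operator matrices $(a_{\alpha-\beta})_{\alpha,\beta\in\Gamma}$ with $a_\gamma\in L_\gamma$. So $M$ is closed and consists of compact operators. Restriction to the invariant subspace of constant vectors is a surjective homomorphism
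$$\pi:M\to L,\qquad \pi\Big(\sum a_\gamma\otimes u_\gamma\Big)=\sum a_\gamma .$$

(a) Suppose all $F_\gamma$ are zero. Then $M$ has no nonzero finite rank element, so it is Engel by Lemma 2. By restriction, every element of $L$ satisfies (E), and is therefore Volterra by Lemma 1. By Theorem V and Lomonosov's theorem, $L$ is not irreducible, a contradiction.

(b) Let $R\subset M$ be as in Lemma 4. Since $\operatorname{tr}u_\beta=0$ for $\beta\ne0$,
$$\operatorname{tr}\Big((x\otimes u_\gamma)\sum_\beta a_\beta\otimes u_\beta\Big)=|\Gamma|\operatorname{tr}(xa_{-\gamma})=0 .$$
Thus $x\otimes u_\gamma\in R$. By Lemma 4, $\pi([M,R])$ is an ideal of $L$ consisting of nilpotent finite rank operators. By Lemma 3 it is zero, so $x$ commutes with $L$.

Having finite rank, $x$ has an eigenvalue, and the corresponding eigenspace is closed and $L$-invariant. So $x$ is scalar. Since $L$ is normalized, $x=0$. ∎

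### Triangularizability

Let $L$ satisfy the hypotheses of Theorem A, and suppose it is not triangularizable. Pass to an irreducible subquotient by (F1), and normalize. Now Proposition 5 applies, and $L_0$ consists of Volterra operators. In case (i), so does every $L_\gamma$.

**Step 1: $F_0=0$.** Let $x\in F_0$ and $a\in L_0$. By Theorem V applied to $L_0$, the finite rank operator $xa$ is nilpotent, so $\operatorname{tr}(xa)=0$. By Proposition 5(b), $x=0$.

**Step 2: no $F_\gamma$ contains a nonzero nilpotent operator.** Let $x\in F_\gamma$ be nilpotent and let $a\in L_{-\gamma}$. Then $[x,a]\in F_0=0$. So $xa$ is nilpotent and $\operatorname{tr}(xa)=0$. Again $x=0$.

**Step 3: some $F_\gamma$ contains a nonzero nilpotent operator.** In case (i) this is immediate from Proposition 5(a).

In case (ii) we use the arithmetic progression idea from the proof of Kreknin's theorem ([Kr]; cf. [KST, Lemma 6.2]). By Proposition 5(a) and Step 1, there is a least $m\in\{1,\dots,n-1\}$ with $F_m\ne0$. Take $0\neq x\in F_m$.

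Given $0\le j<n$, let $k$ be the least integer with $j+km\ge n$. Then $1\le k\le n$ and $0\le j+km-n<m$, so
$$(\operatorname{ad}x)^kL_j\subset F_{j+km-n}=0 .$$
Hence $(\operatorname{ad}x)^nL=0$. By Lemma 1, $x$ has one-point spectrum. It is therefore Volterra and, having finite rank, nilpotent.

Steps 2 and 3 contradict each other. So the original algebra $L$ is triangularizable.

### $E$-solvability

By Ringrose's theorem, $[L,L]$ consists of Volterra operators. Let $I$ be a proper closed ideal of $L$. For $a\in L$, let $D_a$ be the operator induced by $\operatorname{ad}a$ on $\overline L/\overline I$, the completion of $L/I$. It depends linearly on $a$, and $\|D_a\|\le2\|a+I\|$. By (F3), $D_a$ has countable spectrum, and it is quasinilpotent if $a\in[L,L]$.

By (F4), the closure of $[L/I,L/I]$ in $L/I$ is therefore an Engel ideal. If this ideal is zero, then $L/I$ is abelian and is itself a nonzero closed Engel ideal. So $L$ is $E$-solvable, and Theorem A is proved. ∎

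## 5. Proof of Theorem B

Suppose $L$ is irreducible, and normalize it. Then $L_1$ is a nonzero space of Volterra operators.

We first show that $F_1=0$, using a resolvent argument from [KR, §3]. For $x\in F_1$, $a\in L_1$ and all $s,t\in\mathbb C$, the operator
$$1-tx(1-sa)^{-1}=(1-sa-tx)(1-sa)^{-1}$$
is invertible. So the finite rank operator $x(1-sa)^{-1}$ is nilpotent and has trace zero. Differentiating at $s=0$ gives $\operatorname{tr}(xa)=0$. By Proposition 5(b), $F_1=0$. If $\dim X<\infty$, this contradicts $L_1\neq0$, so the theorem holds in finite dimensions.

In general, Proposition 5(a) now gives a nonzero $x\in F_0$, and $[x,L_1]\subset F_1=0$. So $xX$ is a nonzero finite-dimensional $L_1$-invariant subspace. Let $Y$ be a minimal such subspace. Apply the finite-dimensional case to the restriction of the subgraded algebra $[L_1,L_1]+L_1$ to $Y$. Its odd component $L_1|_Y$ consists of nilpotent, hence Engel, elements. So this component consists of scalars, and is zero.

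The common kernel $Z$ of $L_1$ is thus nonzero, closed and proper. It is $L$-invariant, because $abv=[a,b]v+bav=0$ for $a\in L_1$, $b\in L_0$ and $v\in Z$. This is a contradiction. ∎

## 6. Proof of Theorem V

This section depends only on Section 2 and on three more classical facts.

- (Campbell–Hausdorff [B, Chapter II].) If $L\subset B(X)$ is a closed Lie algebra and $a_1,\dots,a_k\in L$ are small enough, then $e^{a_1}\cdots e^{a_k}=e^c$ for some $c\in L$.
- (Vesentini [A, §3.4].) If $f$ is an entire operator-valued function, then $\log r(f(z))$ is subharmonic. So if $r(f(z))$ vanishes on a disc, it vanishes everywhere.
- (Vala [V].) If $b$ and $b'$ are compact operators, then $u\mapsto bub'$ is a compact operator on $B(X)$.

Passing to exponentials is the idea of [ST1], and taking limits of normalized words is the idea of [T]. We shorten the argument by making the generating set irreducible at the outset, and by using Cauchy's formula to compare joint spectral radii.

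Let $L$ be a Lie algebra of Volterra operators. By Ringrose's theorem it suffices to show that every finite set $E\subset L$ is triangularizable. Suppose some $E$ is not. Pass to a subquotient on which $E$ is irreducible, and replace $L$ by the closed Lie algebra that $E$ generates there. By (F3) and (F4), it still consists of Volterra operators.

**Step 1: every $g\in G(L)$ has spectrum $\{1\}$.** For small $z$, $g(z)$ is the exponential of an element of $L$, so $r(g(z)-1)=0$. By Vesentini's theorem this also holds at $z=1$.

**Step 2: rescaling.** For a bounded set $M$ of operators, let $\|M^k\|$ be the supremum of the norms of products of $k$ elements of $M$. The *joint spectral radius* of $M$ is
$$\rho(M)=\lim_k\|M^k\|^{1/k}=\inf_k\|M^k\|^{1/k}.$$
If $\rho(E)$ were zero, every polynomial in $E$ without constant term would be Volterra, contrary to Lomonosov's theorem. So we may scale $E$ to have $\rho(E)>1$.

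Consider the compact set $M=\{e^{za}:a\in E,\ |z|=1\}$. Cauchy's formula
$$a=\frac1{2\pi i}\oint_{|z|=1}e^{za}\,\frac{dz}{z^2}$$
shows that $M$ is irreducible and that $\|E^k\|\le\|M^k\|$. Hence $\theta:=1/\rho(M)<1$.

Put $N=\theta M$, so that $\rho(N)=1$. A *word* $w$ is a product of $|w|\geq 0$ elements of $N$, with a given factorization. The words form an irreducible semigroup containing $1$. By Step 1, $r(w)=\theta^{|w|}$.

**Step 3: compactness.** Let $\mu(w)\ge1$ be the largest norm of a consecutive subword of $w$, including $w$ itself and the empty word. We claim that the operators $w/\mu(w)$ form a precompact set.

The set $K=\{u-\theta:u\in N\}$ is compact and consists of compact operators. By Vala's theorem, the set
$$\Omega=\{1\}\cup K\cup\{bub':b,b'\in K,\ \|u\|\le1\}$$
is precompact. Expand $w=(\theta+b_1)\cdots(\theta+b_k)$, where $b_i\in K$, and group the terms by the first and last $b_i$ that occur:
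$$w=\theta^k+\sum_i\theta^{k-1}b_i+\sum_{i<j}\theta^{(i-1)+(k-j)}\,b_i\,w_{ij}\,b_j .$$
Here $w_{ij}$ is the subword strictly between positions $i$ and $j$. The coefficients sum to at most $c=1+(1-\theta)^{-2}$. So $w/\mu(w)$ lies in $c$ times the closed absolutely convex hull of $\Omega$, which is compact.

**Step 4: the words are uniformly bounded.** Suppose they are not. For $t>1$, choose a word $w_t$ maximizing $t^{-|w|}\|w\|$. It exists because $N$ is compact and $\rho(N)=1$. Maximality gives, for every word $v$,
$$\mu(w_t)=\|w_t\|,\qquad \|w_t\|\ge t^{-|v|}\|v\|,\qquad \|w_tv\|\le t^{|v|}\|w_t\| .$$

By the first relation and Step 3, $w_t/\|w_t\|$ converges along some sequence $t\downarrow1$ to an operator $T$ of norm $1$. By the second, $\|w_t\|\to\infty$. By the third, $\|Tv\|\le1$ for every word $v$. Since $vw_t$ is again a word,
$$TvT=\lim\frac{Tvw_t}{\|w_t\|}=0$$
for every word $v$. This contradicts (1).

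**Step 5: conclusion.** Let $C$ bound the norms of all words. By Step 3, the words form a precompact set. Since $\rho(N)=1$ and $N$ is compact, there are words of every length with norm at least $1$. All initial segments of such a word have norm at least $1/C$. By the pigeonhole principle, if the word is long enough, two of these segments are as close as we please.

We thus obtain words $P_j$ and $Q_j$ with
$$\|P_j\|\ge1/C,\qquad |Q_j|\ge1,\qquad P_jQ_j-P_j\to0 .$$
Along a subsequence, $P_j\to P\ne0$ and $Q_j\to Q$. Then $P(Q-1)=0$, so $1\in\sigma(Q)$.

On the other hand, $Q$ is a scalar plus a compact operator, so it has countable spectrum. By (F4), $r(Q)=\lim r(Q_j)\le\theta<1$. This contradiction proves Theorem V. ∎
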